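\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb}
\usepackage[normalem]{ulem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\rd}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\jr}{\langle r\rangle}

\begin{document}

\title[A short construction of bubble towers]{A short construction of infinite time bubble towers for corotational wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Kim proved that, for all integers $k\geq3$ and $J\geq1$, the $k$-corotational wave maps equation into the two-sphere has a forward global solution that converges without radiation to a tower of $J$ bubbles with alternating signs and explicit power-law scales. We give a short self-contained proof of their theorem, including the $\dot{\mathcal H}^2$ regularity. Near the tower, the linearized flow grows at most like a fixed power of time. An elementary iteration gives approximate towers whose error decays faster than any prescribed power. A contraction then gives the solution. No Morawetz or virial estimate, bootstrap, shooting argument, or weak limit of solutions is used.
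\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{wave map} $\Phi:\R^{1+2}\to\mathbb S^2\subset\R^3$ is a solution of
\[
\rd_{tt}\Phi-\Delta\Phi=(|\nabla\Phi|^2-|\rd_t\Phi|^2)\Phi.
\]
It is \emph{$k$-corotational} if $\Phi=(\sin u\cos k\theta,\sin u\sin k\theta,\cos u)$ in polar coordinates, with $u=u(t,r)$. The equation for such maps is
\begin{equation}\label{WM}
\cF(u)\coloneqq\rd_{tt}u-\rd_{rr}u-\frac1r\rd_ru+k^2\frac{\sin2u}{2r^2}=0.
\end{equation}
Its conserved energy
\[
\pi\int_0^\infty\Big((\rd_tu)^2+(\rd_ru)^2+k^2\frac{\sin^2u}{r^2}\Big)r\,dr
\]
is invariant under the scaling $u\mapsto u(t/\lambda,r/\lambda)$. Let $\mathcal E_{\ell,m}$ be the set of finite energy pairs $(u_0,\dot u_0)$ with $u_0(0)=\ell\pi$ and $u_0(\infty)=m\pi$. Up to scaling, sign, and multiples of $\pi$, the only nonconstant static solution of finite energy is the \emph{bubble}
\[
Q(r)\coloneqq2\arctan(r^k).
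\]

By the soliton resolution theorem of Jendrej and Lawrie \cite{JL} (see also \cite{DKMM} for $k=1$), a finite energy solution of \eqref{WM} is asymptotically a sum of bubbles at separated scales and a radiation term. That theorem leaves open which configurations occur. Blow-up with one bubble was found in \cite{KST,RS,RR}. Jendrej \cite{J} constructed pure two-bubbles in infinite time, and these were described more precisely in \cite{JL2}. For $k=2$, Jendrej and Krieger \cite{JK} obtained finite time blow-up with two bubbles, and Krieger and Palacios \cite{KP} with any number of bubbles. For $k\geq3$, Hwang and Kim \cite{HK} constructed pure towers of any height in infinite time.

\subsection{Main result}

Our purpose is to give a simpler proof of the theorem of Hwang and Kim. With $L^2=L^2(r\,dr)$, set
\begin{align*}
\|h\|_{\dot H^1_k}^2&\coloneqq\|\rd_rh\|_{L^2}^2+k^2\|r^{-1}h\|_{L^2}^2,\\
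\|h\|_{\dot H^2_k}^2&\coloneqq\|\rd_{rr}h\|_{L^2}^2+\|r^{-1}\rd_rh\|_{L^2}^2+\|r^{-2}h\|_{L^2}^2,
\end{align*}
and $\dot{\mathcal H}^2\coloneqq\dot H^2_k\times\dot H^1_k$. Define $\alpha_j\coloneqq(\frac k{k-2})^{j-1}-1$ and
\[
\gamma_1\coloneqq1,\qquad
\gamma_j\coloneqq\Big(\frac{\|r\rd_rQ\|_{L^2}^2}{8k^2}\,\alpha_j(\alpha_j+1)\,\gamma_{j-1}^k\Big)^{\frac1{k-2}}\quad(j\geq2).
\]

\begin{thm}[Bubble towers {\cite[Theorem 1.1]{HK}}]\label{thm:main}
For all integers $k\geq3$ and $J\geq1$, there are $T,\delta>0$ and a solution $u$ of \eqref{WM} on $[T,\infty)$ such that $(u(t),\rd_tu(t))\in\mathcal E_{0,J\bmod2}\cap\dot{\mathcal H}^2$ and
\begin{equation}\label{conclusion}
\Big\|u(t)-\sum_{j=1}^J(-1)^{j-1}Q\Big(\frac{\cdot}{\gamma_jt^{-\alpha_j}}\Big)\Big\|_{\dot H^1_k}+\|\rd_tu(t)\|_{L^2}\lesssim t^{-\delta}
\end{equation}
for all $t\geq T$. The solution $u(-t,r)$ is a tower as $t\to-\infty$.
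\end{thm}

\begin{rem}[On the simplification]
The only earlier proof known to us is that of \cite{HK}; its method was adapted to Schr\"odinger maps in \cite{Yin}. The main difficulty there is that the moving potential costs a factor $C/t$ in the energy estimate, which a slowly decaying remainder cannot absorb. Hwang and Kim overcome this with a multi-bubble Morawetz functional at the $\dot{\mathcal H}^2$ level. They combine it with second order and weighted coercivity estimates, refined modulation parameters, a bootstrap, Brouwer's theorem, and weak continuity of the nonlinear flow.

We make the remainder decay so fast that the factor $C/t$ is harmless, and none of these tools is then needed. The price is the iteration in Section~\ref{sec:iteration}. Each step uses the energy inequality for the free wave equation, one explicit integral formula, and a linear ODE with constant coefficients in $\log t$. The only Cauchy theory required is that of linear wave equations with bounded potentials. Unlike \cite{HK}, we obtain no monotonicity estimate for general solutions near a tower.
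\end{rem}

\begin{rem}[Corotational index]
We use $k\geq3$ to have power-law scales and $\sin Q\in L^1(r\,dr)$. Nothing is claimed for $k\leq2$.
\end{rem}

\begin{rem}[Related works]
Correcting an approximate solution of high order is a well-known scheme; see Krieger--Schlag--Tataru \cite{KST} and Duyckaerts--Merle \cite{DM}. Kadar \cite{Kadar} used it for multi-solitons without radiation. Our iteration is closest to those of \cite{JK,KP}, which alternate an outer wave equation, an inner elliptic equation, and an adjustment of the scale. It is also related to the inner--outer gluing of parabolic towers in \cite{dPMW}. In \cite{JK,KP}, bubbles are added one at a time, the outer equation carries the potential of the earlier bubbles, and the distorted Fourier transform is used. Here all bubbles are treated at once and the outer equation is the free one. The moving projection in Section~\ref{sec:linear} is borrowed from Kato's proof of the adiabatic theorem \cite{Kato}. Lemmas~\ref{lem:coer} and~\ref{lem:int} are variants of standard facts \cite{JL,HK}, and the formal ODE is that of \cite{HK}. We prove the versions that we need.
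\end{rem}

\subsection{Notation}

\subsubsection{Basic notation}
\begin{itemize}
\item $\|\cdot\|$ and $\lan\cdot,\cdot\ran$ are the norm and inner product of $L^2(r\,dr)$. We write $H^1_k\coloneqq\dot H^1_k\cap L^2$, $\jr\coloneqq(1+r^2)^{1/2}$, and $D\coloneqq t\rd_t$.
\item $H_0\coloneqq-\rd_{rr}-r^{-1}\rd_r+k^2r^{-2}$ is $-\Delta_{\R^2}$ acting on functions $h(r)e^{ik\theta}$. We set $\Box\coloneqq\rd_{tt}+H_0$ and $V(u)\coloneqq-2k^2r^{-2}\sin^2u$, so that
\begin{equation}\label{FTC}
\cF(u+h)=\cF(u)+\Box h+h\int_0^1V(u+\tau h)\,d\tau.
\end{equation}
\item $\phi\coloneqq\sin Q=2r^k/(1+r^{2k})$ and $\kappa\coloneqq\|\phi\|^2$. We have $r\rd_rQ=k\phi$ and $(H_0+V(Q))\phi=0$.
\item We fix $\delta\in(0,\frac1{k-2})$ outside a countable set specified in Section~\ref{sec:ODE}. In particular $\delta<1$.
\item Estimates hold for $t\geq T$, where $T$ is large and may be increased finitely many times. All constants may depend on $k$ and $J$.
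\end{itemize}

\subsubsection{Notation for multi-bubbles}
Let $z=(\mu,\dot\mu,\ddot\mu)\in Z\coloneqq[-1,1]^{3J}$, where $\mu,\dot\mu,\ddot\mu\in\R^J$ are independent variables. For $1\leq j\leq J$, put $\iota_j\coloneqq(-1)^{j-1}$ and
\begin{gather*}
\lambda_j\coloneqq\gamma_jt^{-\alpha_j}e^{\mu_j},\qquad Q_j\coloneqq Q(r/\lambda_j),\qquad\phi_j\coloneqq\sin Q_j,\qquad V_j\coloneqq V(Q_j),\\
\cQ\coloneqq\sum_j\iota_jQ_j,\qquad H\coloneqq H_0+\sum_jV_j,\qquad L\coloneqq\rd_{tt}+H,\qquad[f]_j\coloneqq\lambda_j^{-2}\lan f,\phi_j\ran.
\end{gather*}
Note that $\lambda_j\lesssim1$ and $\phi_j\lesssim\jr^{-2}$. For $j\geq2$ we have $\alpha_j-\alpha_{j-1}\geq\frac2{k-2}$ and $(k-2)\alpha_j-k\alpha_{j-1}=2$. Hence
\begin{equation}\label{scales}
\frac{\lambda_j}{\lambda_{j-1}}\lesssim t^{-2\delta},\qquad
\frac{\lambda_j^{k-2}}{\lambda_{j-1}^k}=\frac{\kappa\alpha_j(\alpha_j+1)}{8t^2}\,e^{(k-2)\mu_j-k\mu_{j-1}}.
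\end{equation}

\subsubsection{Notation for symbols}
Let $f$ be a function of some or all of the variables $(t,r,z)$, and let $w$ be a positive weight. We write $f=\cS(w)$ if all derivatives $D^m\rd_z^\sigma f$ are continuous and
\[
|D^m\rd_z^\sigma f|\leq C_{m,\sigma}\,w\qquad\text{for }t\geq T,\ r>0,\ z\in Z.
\]
No derivative in $r$ is involved. Such estimates can be added, multiplied, and integrated in $r$, and $\rd_t\cS(w)=\cS(t^{-1}w)$. From $r\rd_rQ=k\sin Q$ we get $\cos Q_j=\cS(1)$ and $\phi_j^a=\cS(\phi_j^a)$ for all $a\in\R$; also $\lambda_j^a=\cS(\lambda_j^a)$. Since $\phi\in L^1(r\,dr)$,
\begin{equation}\label{bracket}
f=\cS(t^{-b})\quad\Longrightarrow\quad[f]_j=\cS(t^{-b}).
\end{equation}

A \emph{path} is an $\R^J$-valued function $\mu(t)=\cS(t^{-\delta})$. Then $z_\mu\coloneqq(\mu,D\mu,D^2\mu)$ lies in $Z$ for large $t$, and we put $f|_\mu\coloneqq f(t,r,z_\mu(t))$. We omit $|_\mu$ when a path has been fixed. Each weight below changes by a bounded factor as $z$ varies in $Z$. Thus, if $f=\cS(w)$ and $\nu(t)=\cS(t^{-a})$ with $a\geq\delta$, the chain rule gives
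\begin{equation}\label{subst}
f|_\mu=\cS(w),\qquad f|_{\mu+\nu}-f|_\mu=\int_0^1(\rd_zf)|_{\mu+\tau\nu}\,z_\nu\,d\tau=\cS(t^{-a}w).
\end{equation}

\subsection{Strategy of proof and organization of paper}

We look for $u=U+v$, where $U=\cQ|_\mu+g$ is an approximate solution. Section~\ref{sec:prelim} collects preliminary estimates. The proof then has three parts.
\begin{enumerate}
\item The flow linearized at $U$ loses at most a power $t^M$, with $M$ independent of the accuracy of $U$ (Section~\ref{sec:linear}).
\item For every $N$, one can choose $U$ so that $\cF(U)$ has size $t^{-N}$ (Sections~\ref{sec:setup} and~\ref{sec:iteration}).
\item For $N$ large in terms of $M$, a contraction gives $v$ (Section~\ref{sec:main}).
\end{enumerate}

In the second part all functions are symbols, so each time derivative gains a factor $t^{-1}$. Given an error $F$, we first solve $\Box w=-F$. The new errors $V_jw$ are concentrated at the bubbles, where $\rd_{tt}$ is negligible, and we remove them by inverting $H_0+V_j$. This gains a factor $t^{-\delta}$ provided the projections $[F]_j$ are small. A correction of the path makes the new projections small again. The step loses time derivatives, but symbols have infinitely many.

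\section{Preliminaries}\label{sec:prelim}

A function $h\in\dot H^1_k$ is continuous, vanishes at $0$ and $\infty$, and satisfies
\begin{equation}\label{sobolev}
\|h\|_{L^\infty}\leq\|h\|_{\dot H^1_k},\qquad\|h\|_{\dot H^2_k}\lesssim\|H_0h\|.
\end{equation}
For the first bound, integrate $\rd_r(h^2)$. For the second, apply $\|\nabla^2f\|_{L^2(\R^2)}=\|\Delta f\|_{L^2(\R^2)}$ to $f=he^{ik\theta}$. In the polar frame, the entries of $e^{-ik\theta}\nabla^2f$ are $h''$, $ik(h'/r-h/r^2)$, and $h'/r-k^2h/r^2$. They control the $\dot H^2_k$ norm because $k^2\neq1$.

\subsection{Coercivity estimate around multi-bubble}

\begin{lem}\label{lem:coer}
There is $c=c(k,J)>0$ such that, for all large $t$ and all $z\in Z$,
\[
\lan Hh,h\ran\geq c\|h\|_{\dot H^1_k}^2\qquad\text{if }h\in\dot H^1_k\text{ and }\lan h,\phi_j\ran=0\text{ for all }j.
\]
\end{lem}

\begin{proof}
Otherwise there are $t_n\to\infty$, $z_n\in Z$, and $h_n$ satisfying the orthogonality conditions, with $\|h_n\|_{\dot H^1_k}=1$ and $\limsup\lan Hh_n,h_n\ran\leq0$. Let $\lambda_{j,n}$ be the corresponding scales. Along a subsequence, $h_n(\lambda_{j,n}\cdot)\rightharpoonup h^j$ in $\dot H^1_k$ for each $j$. By \eqref{sobolev}, the convergence is also pointwise and bounded. Since $\phi,V(Q)\in L^1(r\,dr)$, we obtain
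\begin{equation}\label{limit}
\lan h^j,\phi\ran=0,\qquad1+\sum_j\lan V(Q)h^j,h^j\ran\leq0.
\end{equation}
The scales separate, so the functions $h^j(\cdot/\lambda_{j,n})$ are asymptotically orthogonal in $\dot H^1_k$. Expanding $\|h_n-\sum_jh^j(\cdot/\lambda_{j,n})\|_{\dot H^1_k}^2\geq0$ gives $\sum_j\|h^j\|_{\dot H^1_k}^2\leq1$. An integration by parts now yields
\[
\sum_j\|\phi\,\rd_r(h^j/\phi)\|^2=\sum_j\Big(\|h^j\|_{\dot H^1_k}^2+\lan V(Q)h^j,h^j\ran\Big)\leq0.
\]
So each $h^j$ is a multiple of $\phi$, and it vanishes by orthogonality. This contradicts the inequality in \eqref{limit}.
\end{proof}

\subsection{Estimates for multi-bubble interactions}

Define the interaction term
\[
I\coloneqq\frac{k^2}{2r^2}\Big(\sin2\cQ-\sum_j\iota_j\sin2Q_j\Big).
\]

\begin{lem}\label{lem:int}
For $i\neq j$, uniformly in $z\in Z$,
\begin{gather}
\phi_i\phi_j\lesssim t^{-2}\min(r,\lambda_j)^2,\label{int1}\\
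\int_0^\infty\phi_i\phi_j\frac{dr}r+[\phi_i]_j\lesssim t^{-\delta}.\label{int2}
\end{gather}
If $g=\cS(t^{-2}\min(r^2,t))$, then
\begin{equation}\label{int3}
V(\cQ+g)=\sum_jV_j+\cS(t^{-2}\jr^{-2}).
\end{equation}
Finally, with the convention $\lambda_0=\infty$,
\begin{equation}\label{int4}
I=\cS(t^{-2}\jr^{-2}),\qquad[I]_j=8k\iota_j\frac{\lambda_j^{k-2}}{\lambda_{j-1}^k}+\cS(t^{-2-\delta}).
\end{equation}
\end{lem}

\begin{proof}
These direct computations are carried out in Appendix~\ref{app}.
\end{proof}

\subsection{Free waves with symbol sources}

For $F\in L^1([T,\infty);L^2)$, let
\[
(\Box^{-1}F)(t)\coloneqq\int_0^\infty\frac{\sin(s\sqrt{H_0})}{\sqrt{H_0}}F(t+s)\,ds.
\]
This is the unique finite energy solution of $\Box h=F$ whose energy tends to zero as $t\to\infty$. It obeys the energy inequality
\begin{equation}\label{free}
\|h(t)\|_{\dot H^1_k}+\|\rd_th(t)\|\leq2\int_t^\infty\|F(s)\|\,ds.
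\end{equation}
The formula shows that $\rd_t\Box^{-1}F=\Box^{-1}\rd_tF$ if also $\rd_tF\in L^1([T,\infty);L^2)$. Our corrections will belong to the spaces
\[
\cG_b\coloneqq\{\Box^{-1}F:\ F(t,r)=\cS(t^{-b}\jr^{-2})\},\qquad b\geq2,
\]
which decrease as $b$ increases. Their elements do not depend on $z$.

\begin{lem}\label{lem:free}
Every $h\in\cG_b$ is smooth in $t$ with values in $\dot H^1_k\cap\dot H^2_k$, and
\begin{gather}
\|h\|_{\dot H^1_k}+\|\rd_th\|\lesssim t^{1-b},\label{G1}\\
h=\cS(t^{-b}\min(r^2,t)),\qquad V_jh=\cS(t^{-b}\phi_j^2),\label{G2}\\
[\Box h+V_jh]_j=\cS(t^{-b-1}).\label{G3}
\end{gather}
\end{lem}

\begin{proof}
Write $h=\Box^{-1}F$. Since $\jr^{-2}\in L^2$, we can apply \eqref{free} to $\rd_t^mF$ and get
\[
\|\rd_t^mh\|_{\dot H^1_k}+\|\rd_t^{m+1}h\|\lesssim_mt^{1-b-m}\qquad(m\geq0).
\]
This proves \eqref{G1}. With \eqref{sobolev} and $H_0h=F-\rd_{tt}h$, it also gives the stated regularity, $h=\cS(t^{1-b})$, and $H_0h=\cS(t^{-b})$.

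Fix $m$ and $t$. Because $H_0r^2=k^2-4>0$, the functions $w_\pm=C_mt^{-b}r^2\pm D^mh$ satisfy $H_0w_\pm\geq0$ for a large $C_m$ independent of $t$. They are $C^2$ in $r$, vanish at $0$, and tend to $+\infty$ at infinity. At a negative minimum we would have $H_0w_\pm<0$. Hence $w_\pm\geq0$, that is, $h=\cS(t^{-b}r^2)$. This proves \eqref{G2}.

Finally, $(H_0+V_j)\phi_j=0$ gives $[\Box h+V_jh]_j=[\rd_{tt}h]_j$. As $\rd_{tt}h=\cS(t^{-b-1})$, \eqref{G3} follows from \eqref{bracket}.
\end{proof}

\section{Polynomial growth estimate near multi-bubble}\label{sec:linear}

Fix a path $\mu$ and $g\in\cG_2$, and let $U=\cQ+g$. By \eqref{G2} and \eqref{int3},
\begin{equation}\label{Vbound}
V(U)=\cS(t^{2\alpha_J}).
\end{equation}
In particular, $V(U)$ is smooth in $t$ with values in $L^\infty$. The linear equation
\begin{equation}\label{lin}
\Box v+V(U)v=0
\end{equation}
is therefore well posed in $X\coloneqq H^1_k\times L^2$, and it preserves the dense subspace $\operatorname{dom}(H_0)\times H^1_k$. Let $\Sigma(t,s)$ send the data $(v,\rd_tv)$ at time $s$ to the data at time $t$.

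\begin{prop}[Polynomial growth]\label{prop:linear}
Suppose that $|g|\leq C_*t^{-2}r^2$ for large $t$. There is $M>0$, depending only on $k$, $J$, and $C_*$, such that for $T$ large enough
\[
\|\Sigma(t,s)\|_{X\to X}\lesssim s^M\qquad(T\leq t\leq s).
\]
\end{prop}

\begin{proof}
We use no bounds on $\mu$ and $g$ other than $z_\mu\in Z$ and the hypothesis. All constants in this proof thus depend only on $k$, $J$, and $C_*$. Primes denote time derivatives.

\uline{Step 1: The approximate kernel}. Let $\Pi(t)$ be the $L^2$-orthogonal projection onto the span of $\phi_1,\dots,\phi_J$, and let $B\coloneqq V(U)-\sum_jV_j$. We claim that, in the operator norm of $L^2$,
\begin{equation}\label{Pi}
\|\Pi'\|\lesssim t^{-1},\qquad\|\Pi''\|+\|H\Pi\|+\|B\|\lesssim t^{-2}.
\end{equation}
The unit vectors $e_j=\phi_j/(\lambda_j\sqrt\kappa)$ satisfy $\|e_j'\|\lesssim t^{-1}$ and $\|e_j''\|\lesssim t^{-2}$. Their Gram matrix $\Gamma$ tends to the identity by \eqref{int2}. Differentiating $\Pi=\sum_{i,j}(\Gamma^{-1})_{ij}\lan\cdot,e_i\ran e_j$ gives the bounds on $\Pi'$ and $\Pi''$. Next, \eqref{int1} gives
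\[
|H\phi_j|=\Big|\sum_{i\neq j}V_i\phi_j\Big|\lesssim t^{-2}\min(1,\lambda_j/r)^2,
\]
so $\|He_j\|\lesssim t^{-2}$. Lastly, $|V(U)-V(\cQ)|\leq2k^2C_*t^{-2}$, and \eqref{int3} with $g=0$ bounds the rest of $B$.

\uline{Step 2: Energy estimate}. By density, it suffices to treat solutions of \eqref{lin} with data in $\operatorname{dom}(H_0)\times H^1_k$. Put
\[
h\coloneqq v-\Pi v,\qquad q\coloneqq v'-\Pi'v,\qquad\cI\coloneqq\|q\|^2+\lan Hh,h\ran+t^{-2}\|v\|^2.
\]
Lemma~\ref{lem:coer} and \eqref{Pi} give
\begin{equation}\label{equiv}
\cI\simeq\|v'\|^2+\|h\|_{\dot H^1_k}^2+t^{-2}\|v\|^2.
\end{equation}
Since $v''=-Hv-Bv$, we have
\[
h'=q-\Pi v',\qquad q'=-Hh-R,\qquad R\coloneqq(H\Pi+B+\Pi'')v+\Pi'v'.
\]
The terms $\pm2\lan Hh,q\ran$ cancel in $\cI'$, which leaves
\[
\cI'=-2\lan q,R\ran-2\lan h,H\Pi v'\ran+\sum_j\lan V_j'h,h\ran+2t^{-2}\lan v,v'\ran-2t^{-3}\|v\|^2.
\]
By \eqref{Pi} and \eqref{equiv}, we have $\|R\|\lesssim t^{-1}\cI^{1/2}$, $\|H\Pi v'\|\lesssim t^{-2}\cI^{1/2}$, and $\|h\|\leq\|v\|\leq t\cI^{1/2}$. Also $|V_j'|\lesssim t^{-1}r^{-2}$. Therefore $|\cI'|\leq Ct^{-1}\cI$, and so $\cI(t)\leq(s/t)^C\cI(s)$ for $t\leq s$.

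Since $\|\Pi v\|_{\dot H^1_k}\lesssim t^{\alpha_J}\|v\|$, \eqref{equiv} implies
\[
t^{-1-\alpha_J}\|(v,v')\|_X\lesssim\cI^{1/2}\lesssim t^{\alpha_J}\|(v,v')\|_X.
\]
The proposition follows with $M=C/2+1+2\alpha_J$.
\end{proof}

\section{Setup for approximate solutions}\label{sec:setup}

\subsection{The formal ODE and its linearization}\label{sec:ODE}

We first write the error as a function of $(t,r,z)$. Let $\beta_j\coloneqq\dot\mu_j-\alpha_j$. For $g\in\cG_2$, define
\begin{align*}
\Psi_0&\coloneqq kt^{-2}\sum_j\iota_j\phi_j\big(\beta_j-\ddot\mu_j+k\beta_j^2\cos Q_j\big)+I,\\
\Psi_g&\coloneqq\Psi_0+\Box g+g\int_0^1V(\cQ+\tau g)\,d\tau.
\end{align*}
Along a path, $DQ_j=-k\beta_j\phi_j$. As $t^2\rd_{tt}=D^2-D$, the first term of $\Psi_0$ is then $\rd_{tt}\cQ$. Each $Q_j$ solves the static equation, so \eqref{FTC} gives
\begin{equation}\label{Psi}
\cF(\cQ|_\mu+g)=\Psi_g|_\mu\qquad\text{for every path }\mu.
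\end{equation}
Define $P:Z\to\R^J$ by
\[
P_j(z)\coloneqq\ddot\mu_j+\beta_j(\beta_j-1)-\alpha_j(\alpha_j+1)e^{(k-2)\mu_j-k\mu_{j-1}},\qquad\mu_0\coloneqq0.
\]
Note that $P(0)=0$. By \eqref{scales}, the equation $P(z_\mu)=0$ is the formal system $\kappa\rd_{tt}\lambda_j=8\lambda_j^{k-1}\lambda_{j-1}^{-k}$ of \cite{HK}.

\begin{lem}[Expansion of the error]
Let $g\in\cG_2$ and $h\in\cG_b$ with $b\geq2$. As functions of $(t,r,z)$,
\begin{align}
\Psi_{g+h}&=\Psi_g+Lh+\cS(t^{-b-1}\jr^{-2}),\label{E1}\\
\Psi_g&=\cS(t^{-2}\jr^{-2}),\label{E2}\\
t^2[\Psi_g]_j&=-\iota_jk\kappa P_j(z)+\cS(t^{-\delta}).\label{E3}
\end{align}
\end{lem}

\begin{proof}
We have $\Psi_{g+h}-\Psi_g=\Box h+h\int_0^1V(\cQ+g+\tau h)\,d\tau$. By \eqref{G2}, the estimate \eqref{int3} applies to $g+\tau h$ uniformly in $\tau$, and $h=\cS(t^{1-b})$. This proves \eqref{E1}.

For $g=0$, \eqref{E2} follows from \eqref{int4}. In the same case, \eqref{E3} follows from \eqref{int2}, \eqref{int4}, \eqref{scales}, and
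\[
[\phi_j]_j=\kappa,\qquad[k\phi_j\cos Q_j]_j=\lan r\rd_r\phi,\phi\ran=-\kappa.
\]
For general $g$, \eqref{E1} gives $\Psi_g=\Psi_0+Lg+\cS(t^{-3}\jr^{-2})$. Here $Lg=\cS(t^{-2}\jr^{-2})$ by the definition of $\cG_2$ and \eqref{G2}. Moreover, \eqref{G3}, \eqref{G2}, and \eqref{int2} give
\[
[Lg]_j=[\Box g+V_jg]_j+\sum_{i\neq j}[V_ig]_j=\cS(t^{-2-\delta}).
\]
Together with \eqref{bracket}, this proves \eqref{E2} and \eqref{E3}.
\end{proof}

The linearization of the formal system at $z=0$ is
\[
(P'(0)z_\nu)_j=D^2\nu_j-(2\alpha_j+1)D\nu_j-\alpha_j(\alpha_j+1)\big((k-2)\nu_j-k\nu_{j-1}\big).
\]
For $x=(\nu,D\nu)$, the equation $P'(0)z_\nu=f$ takes the form $Dx=Ax+(0,f)$, where the matrix $A$ depends only on $k$ and $J$. We choose $\delta$ so that no eigenvalue of $A$ has real part in $\{-\delta,-2\delta,\dots\}$. This excludes countably many values.

\begin{lem}\label{lem:ODE}
Let $a\in\{\delta,2\delta,\dots\}$ and let $f(t)=\cS(t^{-a})$ be $\R^J$-valued. Then $P'(0)z_\nu=f$ has a solution $\nu=\cS(t^{-a})$.
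\end{lem}

\begin{proof}
Let $\pi_-$ and $\pi_+$ be the spectral projections of $A$ for the eigenvalues with real part below and above $-a$, respectively. Set
\[
x(t)=\int_T^t(t/s)^A\pi_-(0,f(s))\frac{ds}s-\int_t^\infty(t/s)^A\pi_+(0,f(s))\frac{ds}s.
\]
For some $\varepsilon>0$, the two kernels are $O((t/s)^{-a-\varepsilon})$ and $O((t/s)^{-a+\varepsilon})$ on their respective ranges. Hence $|x|\lesssim t^{-a}$. The equation gives the same decay for every $D^mx$.
\end{proof}

\subsection{Statements of main propositions}

\begin{prop}[Approximate towers]\label{prop:approx}
There is $C_*>0$ with the following property. For every $N$, there are a path $\mu$ and $g\in\cG_2$ such that, for large $t$,
\[
\cF(\cQ|_\mu+g)=\cS(t^{-N}\jr^{-2})\qquad\text{and}\qquad|g|\leq C_*t^{-2}r^2.
\]
\end{prop}

The starting time and the symbol constants may depend on $N$, but $C_*$ does not. Say that a path $\mu$ and a function $g\in\cG_2$ form a \emph{pair of order $n$} if
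\begin{equation}\label{order}
\Psi_g|_\mu=\cS(t^{-2-n\delta}\jr^{-2}),\qquad[\Psi_g]_j\big|_\mu=\cS(t^{-2-(n+1)\delta})\quad(1\leq j\leq J).
\end{equation}

\begin{prop}[Main iteration]\label{prop:iteration}
Let $(\mu,g)$ be a pair of order $n$, where $n\geq0$ is an integer. There are $h\in\cG_{2+n\delta}$ and $\nu=\cS(t^{-(n+1)\delta})$ such that $(\mu+\nu,g+h)$ is a pair of order $n+1$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:approx} assuming Proposition~\ref{prop:iteration}}

\begin{proof}
The pair $(0,0)$ has order $0$ by \eqref{E2}, \eqref{E3}, and $P(0)=0$. Iterating Proposition~\ref{prop:iteration} gives a sequence $h_m\in\cG_{2+m\delta}$ and, for each $n\geq1$, a pair of order $n$ with $g=h_0+\dots+h_{n-1}$. Take $2+n\delta\geq N$ and use \eqref{Psi}. By \eqref{G2},
\[
|g|\leq(C_0+C_nt^{-\delta})\,t^{-2}r^2,
\]
where $C_0$ depends only on $h_0$. So $C_*=C_0+1$ works for every $N$.
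\end{proof}

\section{Proof of iteration proposition}\label{sec:iteration}

\subsection{An approximate inverse of the linearized operator}

\begin{lem}\label{lem:inverse}
Fix a path and $b\geq2$. Suppose that $F(t,r)=\cS(t^{-b}\jr^{-2})$ and that $[F]_j=\cS(t^{-b-\delta})$ for all $j$. Then there is $h\in\cG_b$ with
\[
Lh=F+\cS(t^{-b-\delta}\jr^{-2}).
\]
\end{lem}

\begin{proof}
\uline{Step 1: Outer correction}. Let $w=\Box^{-1}F\in\cG_b$, so that $Lw=F+\sum_jV_jw$. By \eqref{G3} and the hypothesis, $[V_jw]_j=\cS(t^{-b-\delta})$. The number $[\phi_j^2]_j$ is a positive constant. Using \eqref{G2}, we get
\[
c_j\coloneqq\frac{[V_jw]_j}{[\phi_j^2]_j}=\cS(t^{-b-\delta}),\qquad f_j\coloneqq V_jw-c_j\phi_j^2=\cS(t^{-b}\phi_j^2),\qquad\lan f_j,\phi_j\ran=0.
\]

\uline{Step 2: Inner corrections}. Define
\[
m_j(r)\coloneqq\int_0^rf_j\phi_j\,\rho\,d\rho=-\int_r^\infty f_j\phi_j\,\rho\,d\rho,\qquad
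v_j(r)\coloneqq\phi_j(r)\int_0^r\frac{m_j}{\phi_j^2}\frac{d\rho}\rho.
\]
The identity $(H_0+V_j)(\phi_j\psi)=-(r\phi_j)^{-1}\rd_r(r\phi_j^2\rd_r\psi)$ gives $(H_0+V_j)v_j=-f_j$. To estimate $m_j$, first differentiate both formulas for it in $t$. Then use the first where $r\leq\lambda_j$ and the second where $r\geq\lambda_j$. This gives $m_j=\cS(t^{-b}r^2\phi_j^3)$. Since $\int_0^\infty\phi_j\,\rho\,d\rho\lesssim\lambda_j^2$ and $r^2\phi_j\lesssim\lambda_j^2$, we obtain
\begin{equation}\label{vj}
v_j=\cS(t^{-b}\lambda_j^2\phi_j),\qquad r\rd_rv_j=\cS(t^{-b}\lambda_j^2\phi_j).
\end{equation}
Consequently, using \eqref{int1} for the last estimate,
\begin{equation}\label{vj2}
\rd_{tt}v_j=\cS(t^{-b-2}\phi_j),\qquad V_jv_j=\cS(t^{-b}\phi_j^2),\qquad V_iv_j=\cS(t^{-b-2}\phi_i)\quad(i\neq j).
\end{equation}
Thus $\Box v_j=\rd_{tt}v_j-f_j-V_jv_j=\cS(t^{-b}\jr^{-2})$. The energy of $v_j$ tends to zero by \eqref{vj}, so $v_j=\Box^{-1}\Box v_j\in\cG_b$.

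Set $h=w+\sum_jv_j\in\cG_b$. By Step 1 and \eqref{vj2},
\[
Lh-F=\sum_j\Big(c_j\phi_j^2+\rd_{tt}v_j+\sum_{i\neq j}V_iv_j\Big)=\cS(t^{-b-\delta}\jr^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of main iteration proposition}

\begin{proof}[Proof of Proposition~\ref{prop:iteration}]
Put $b=2+n\delta$ and $a=(n+1)\delta$.

\uline{Step 1: Correcting the profile}. By \eqref{order}, Lemma~\ref{lem:inverse} applies along $\mu$ to $F=-\Psi_g|_\mu$. Let $h\in\cG_b$ be the resulting function, and write $\Psi\coloneqq\Psi_{g+h}$. By \eqref{E1},
\begin{equation}\label{step1}
\Psi|_\mu=\cS(t^{-2-a}\jr^{-2}).
\end{equation}

\uline{Step 2: Correcting the path}. We now keep $g+h$ fixed as a function of $(t,r)$. Define $p(t,z)\in\R^J$ by $p_j\coloneqq-\iota_j(k\kappa)^{-1}t^2[\Psi]_j$. By \eqref{step1} and \eqref{bracket}, $p|_\mu=\cS(t^{-a})$. Lemma~\ref{lem:ODE} gives $\nu=\cS(t^{-a})$ with $P'(0)z_\nu=-p|_\mu$. By \eqref{E2}, \eqref{subst}, and \eqref{step1}, we still have
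\[
\Psi|_{\mu+\nu}=\cS(t^{-2-a}\jr^{-2}).
\]
By \eqref{E3}, $\rd_zp=P'(z)+\cS(t^{-\delta})$. Since $z_{\mu+\tau\nu}=\cS(t^{-\delta})$ uniformly for $0\leq\tau\leq1$, it follows that $(\rd_zp)|_{\mu+\tau\nu}=P'(0)+\cS(t^{-\delta})$. Hence
\[
p|_{\mu+\nu}=p|_\mu+P'(0)z_\nu+\cS(t^{-a-\delta})=\cS(t^{-a-\delta}).
\]
The last two displays say that $(\mu+\nu,g+h)$ has order $n+1$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_*$ from Proposition~\ref{prop:approx}, and then $M$ from Proposition~\ref{prop:linear}. Set
\[
K\coloneqq M+2+2\alpha_J,\qquad N\coloneqq2K+2,
\]
and let $U=\cQ|_\mu+g$ be given by Proposition~\ref{prop:approx} for this $N$. Let $Y$ be the Banach space of all $F\in C^1([T,\infty);L^2)$ with
\[
\|F\|_Y\coloneqq\sup_{t\geq T}t^{N-1}\big(\|F(t)\|+\|\rd_tF(t)\|\big)<\infty.
\]
The constants below are independent of the large time $T$. In particular, $\|\cF(U)\|_Y\lesssim T^{-1}$.

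\uline{Step 1: The linear problem}. For $F\in Y$, define $v=GF$ by
\[
(v,\rd_tv)(t)\coloneqq-\int_t^\infty\Sigma(t,s)(0,F(s))\,ds.
\]
Then $\Box v+V(U)v=F$, and Proposition~\ref{prop:linear} gives $\|(v,\rd_tv)\|_X\lesssim t^{M+2-N}\|F\|_Y$. By \eqref{Vbound}, the function $\widetilde F\coloneqq F-V(U)v$ is $C^1$ with values in $L^2$, and
\[
\|\widetilde F\|+\|\rd_t\widetilde F\|\lesssim t^{-K-2}\|F\|_Y.
\]
The energy of $v$ tends to zero, so $v=\Box^{-1}\widetilde F$ and $\rd_tv=\Box^{-1}\rd_t\widetilde F$. Apply \eqref{free} to both, and then apply \eqref{sobolev} with $H_0v=\widetilde F-\rd_{tt}v$. This yields
\begin{equation}\label{Gbound}
\|v\|_{*,t}\coloneqq\|v(t)\|_{\dot H^1_k\cap\dot H^2_k}+\|\rd_tv(t)\|_{H^1_k}\lesssim t^{-K-1}\|F\|_Y,
\end{equation}
and $(v,\rd_tv)$ is continuous in these norms.

\uline{Step 2: Contraction}. By \eqref{FTC} and Taylor's formula,
\[
\cF(U+v)=\cF(U)+\Box v+V(U)v+\cN(v),
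\]
where
\[
\cN(v)\coloneqq-\frac{2k^2v^2}{r^2}\int_0^1(1-\tau)\sin(2U+2\tau v)\,d\tau.
\]
Each of $\cN(v)$ and $\rd_t\cN(v)$ is the product of $r^{-2}v$ with a smooth function of $(U,\rd_tU,v,\rd_tv)$ that vanishes when $v=\rd_tv=0$. The functions $U$ and $\rd_tU$ are bounded, and \eqref{sobolev} gives
\[
\|r^{-2}v\|+\|v\|_{L^\infty}+\|\rd_tv\|_{L^\infty}\lesssim\|v\|_{*,t}.
\]
Therefore, whenever $\|v\|_{*,t},\|w\|_{*,t}\leq1$,
\[
\sum_{m=0}^1\big\|\rd_t^m\big(\cN(v)-\cN(w)\big)\big\|\lesssim\big(\|v\|_{*,t}+\|w\|_{*,t}\big)\|v-w\|_{*,t}.
\]
By \eqref{Gbound} and $N=2K+2$, the map $F\mapsto\cN(GF)$ sends the closed unit ball of $Y$ into $Y$ with Lipschitz constant $O(T^{-1})$, and it vanishes at $0$. For large $T$, the map
\[
F\mapsto-\cF(U)-\cN(GF)
\]
is thus a contraction of that ball. If $F$ is its fixed point and $v=GF$, then $u\coloneqq\cQ|_\mu+g+v$ solves \eqref{WM}.

\uline{Step 3: Regularity and asymptotics}. By Lemma~\ref{lem:free} and Step 1, $g+v$ is continuous in $\dot H^1_k\cap\dot H^2_k$, $\rd_tu$ is continuous in $H^1_k$, and $\rd_{tt}u$ is continuous in $L^2$. The function $\cQ$ has finite energy, lies in $\dot H^2_k$, and has limits $0$ at the origin and $(J\bmod2)\pi$ at infinity. So $u$ is a strong solution with $(u,\rd_tu)\in\mathcal E_{0,J\bmod2}\cap\dot{\mathcal H}^2$. Finally,
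\[
\Big\|Q_j-Q\Big(\frac{\cdot}{\gamma_jt^{-\alpha_j}}\Big)\Big\|_{\dot H^1_k}\leq k\|\phi\|_{\dot H^1_k}|\mu_j|\lesssim t^{-\delta},\qquad\|\rd_tQ_j\|\lesssim t^{-1}.
\]
Together with \eqref{G1} for $g$ and \eqref{Gbound} for $v$, this proves \eqref{conclusion}.
\end{proof}

\appendix

\section{Proof of multi-bubble interaction estimates}\label{app}

\begin{proof}[Proof of \eqref{int1} and \eqref{int2}]
Write $\{i,j\}=\{l,m\}$ with $l<m$, so that $\lambda_m\leq\lambda_{m-1}\leq\lambda_l$. We have $\phi_l\leq2(r/\lambda_{m-1})^k$ and $\phi_m\leq2\min(1,\lambda_m/r)^k$. By \eqref{scales},
\[
\phi_l\phi_m\leq4\frac{\min(r,\lambda_m)^k}{\lambda_{m-1}^k}\leq4\frac{\lambda_m^{k-2}}{\lambda_{m-1}^k}\min(r,\lambda_m)^2\lesssim t^{-2}\min(r,\lambda_m)^2.
\]
Using instead $\phi_l\leq2(r/\lambda_l)^{1/2}$ and $k\geq3$, we get
\[
\int_0^\infty\phi_l\phi_m\Big(1+\frac{r^2}{\lambda_m^2}\Big)\frac{dr}r\leq2\Big(\frac{\lambda_m}{\lambda_l}\Big)^{1/2}\int_0^\infty y^{1/2}(1+y^2)\phi(y)\frac{dy}y\lesssim t^{-\delta}.
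\]
Both claims follow because $\lambda_m\leq\lambda_j$.
\end{proof}

\begin{proof}[Proof of \eqref{int3}]
Let $\omega=t^{-2}\min(r^2,t)$. We have
\begin{equation}\label{product}
e^{2i(\cQ+g)}=\prod_{l=0}^J(1+\zeta_l),
\end{equation}
where $\zeta_0=-2\sin^2g+i\sin2g=\cS(\omega)$ and $\zeta_l=-2\phi_l^2+i\iota_l\sin2Q_l=\cS(\phi_l)$ for $l\geq1$. Taking real parts gives
\[
\sin^2(\cQ+g)=\sum_l\phi_l^2+\cS\Big(\omega^2+\omega\sum_l\phi_l+\sum_{l<m}\phi_l\phi_m\Big).
\]
The last weight is $O(t^{-2}r^2\jr^{-2})$, by the bounds $\omega\leq t^{-1}\min(r^2,1)$ and $\omega\phi_l\lesssim t^{-2}r^2\jr^{-2}$, and by \eqref{int1}.
\end{proof}

\begin{proof}[Proof of \eqref{int4}]
Taking imaginary parts in \eqref{product} with $g=0$ gives
\[
r^2I=-k^2\sum_{l\neq m}\iota_m\phi_l^2\sin2Q_m+\cS\Big(\sum_{l<m<n}\phi_l\phi_m\phi_n\Big).
\]
With \eqref{int1}, this proves the first claim. Now multiply by $\phi_j$ and integrate against $dr/r$. Apart from the terms with $l=j$ in the first sum, each integrand is $\cS(\phi_j\phi_l\cdot\phi_m\phi_n)$ for some indices with $l\neq j$ and $m\neq n$. Apply \eqref{int1} to the first pair and \eqref{int2} to the second. We obtain
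\begin{equation}\label{Ij}
[I]_j=-k^2\lambda_j^{-2}\sum_{m\neq j}\iota_m\int_0^\infty\phi_j^3\sin2Q_m\frac{dr}r+\cS(t^{-2-\delta}).
\end{equation}

For $m>j$ we use $\sin2Q_m=\cS((\lambda_m/r)^k)$. The integral is then $\cS((\lambda_{j+1}/\lambda_j)^k)$, and \eqref{scales} gives
\[
(\lambda_{j+1}/\lambda_j)^k\simeq t^{-2}\lambda_{j+1}^2\lesssim t^{-2-\delta}\lambda_j^2.
\]
For $m<j$ we use the identities
\[
\sin2Q=4r^k-2r^{2k}\phi\,(2+\cos Q),\qquad
\int_0^\infty\phi^3r^k\frac{dr}r=\frac4k\int_0^\infty\frac{x\,dx}{(1+x)^3}=\frac2k.
\]
They give
\[
\int_0^\infty\phi_j^3\sin2Q_m\frac{dr}r=\frac8k\Big(\frac{\lambda_j}{\lambda_m}\Big)^k+\cS\Big(\Big(\frac{\lambda_j}{\lambda_m}\Big)^{2k}\Big).
\]
By \eqref{scales}, all these terms are $\cS(t^{-2-\delta}\lambda_j^2)$, except the leading term for $m=j-1$. Inserting that term into \eqref{Ij} and using $\iota_{j-1}=-\iota_j$ proves the second claim.
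\end{proof}

\end{document}
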